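# Favard's theorem for linear stochastic equations without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that a linear Itô equation with almost periodic coefficients has a solution that is almost periodic in distribution, provided it has an $L^2$-bounded solution and satisfies a stochastic Favard separation condition. We extend this to every moment order $p\ge0$, including mere boundedness in probability. We weaken the separation condition and obtain a solution that is almost periodic as a functional of the past noise. No separation condition is needed if the drift matrix is periodic, or if one noise matrix is invertible at one instant. Without any separation condition, a generic equation of the hull has an almost automorphic solution. We also give necessary and sufficient conditions for the existence of an almost periodic solution.

## 1. Introduction

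Consider on $\mathbb R^d$ the Itô equation
$$dX=(A(t)X+f(t))\,dt+\sum_{i=1}^m (B_i(t)X+g_i(t))\,dW_i \tag{E}$$
with Bohr almost periodic (a.p.) coefficients. Let $Y$ be their joint hull, with its minimal translation flow $y\cdot t$, and let $y_0\in Y$ be the given tuple of coefficients. We regard $A,f,B_i,g_i$ as continuous functions on $Y$. The hull equation $(E_y)$ has coefficients $A(y\cdot t)$, and so on. Its homogeneous equation is obtained by deleting $f$ and the $g_i$.

### Known results

The *classical Favard condition* says that every nonzero bounded solution on $\mathbb R$ of every equation $\dot x=A(y\cdot t)x$ satisfies $\inf_t|x(t)|>0$. Under this condition, Favard [8] proved that $\dot x=Ax+f$ has an a.p. solution whenever it has a bounded one. Without it the conclusion can fail [11, 14, 17], although almost automorphic solutions exist for generic equations of the hull [3, 11].

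The stochastic version is due to Liu and Wang [13, Theorems A and A′]:

> Suppose that (E) has an $L^2$-bounded solution, and that every nontrivial $L^2$-bounded weak solution of every homogeneous hull equation satisfies $\inf_t E|X(t)|^2>0$. Then (E) has a solution that is a.p. in distribution, also on path space.

For additive noise, Cheban [4] replaced separation by asymptotic stability of the linear part. Other existence theorems assume stability or a dichotomy; see [1, 5, 6, 7]. To my knowledge, the Liu–Wang theorem is still the best result for (E) without such assumptions. In the autonomous setting of i.i.d. affine recursions, Bougerol and Picard [2] characterized the existence of stationary solutions without assuming that the solution has moments.

### Definitions

"Solution" means weak solution unless stated otherwise. For $p>0$, a solution is *$L^p$-bounded* if $\sup_tE|X(t)|^p<\infty$. It is *$L^0$-bounded* if it is bounded in probability. We metrize $L^p$ by $\|\xi\|_p=(E|\xi|^p)^{1/\max(1,p)}$ for $p>0$ and by $\|\xi\|_0=E(|\xi|\wedge1)$.

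Let $\Omega$ be two-sided Wiener space, with shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Let $\mathcal F_{s,t}$ be the completed $\sigma$-field of the increments in $[s,t]$, and put $\mathcal F_t=\mathcal F_{-\infty,t}$. A *causal solution* is an $(\mathcal F_t)$-adapted solution on $\Omega$ defined for all real times. Its *profile* is
$$\widehat X(t)=X(t)\circ\theta_{-t}.$$

A causal solution of (E) is *harmonic in $L^q$* if $\widehat X(t)=\xi(y_0\cdot t)$ for a continuous map $\xi:Y\to L^q$. Its profile is then a.p. in $L^q$, which is $\theta$-almost periodicity in the sense of [16]. The profile is periodic or quasi-periodic when the coefficients are. A harmonic solution is a.p. in distribution on path space (see §2).

### New results

**Theorem 1.** *Let $0\le p<\infty$, and suppose that (E) has an $L^p$-bounded solution on a half-line. Assume any one of the following.*

- **(a)** *Every nonzero $L^p$-bounded causal solution of every homogeneous hull equation satisfies $\inf_t\|X(t)\|_p>0$.*
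- **(b)** *$p\ge1$, and $\dot x=A(t)x$ satisfies the classical Favard condition.*
- **(c)** *$A$ is constant or periodic.*
- **(d)** *For some $t_0$, some linear combination of $B_1(t_0),\dots,B_m(t_0)$ is invertible.*
- **(e)** *For some $t_0$ and every $x$, the vectors $B_i(t_0)x+g_i(t_0)$ span $\mathbb R^d$.*

*Then (E) has a solution that is harmonic in $L^q$ for some $q>p$.*

Case (a) with $p=2$ contains the Liu–Wang theorem. Its separation hypothesis is strictly weaker (Example 8.2), and its conclusion is stronger. Case (b) needs only the deterministic condition, whatever the $B_i$ are; [13] has this for $B_i=0$ and $p=2$. The threshold $p\ge 1$ in (b) is sharp (Example 8.1). In cases (c)–(e), boundedness in probability of one solution suffices, with no separation or stability hypothesis.

Write $\varphi^y_{s,t}(x)=\Phi^y_{s,t}x+b^y_{s,t}$ for the solution flow of $(E_y)$ from time $s$ to time $t$.

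**Theorem 2.** *Let $0\le p<\infty$, and suppose only that (E) has an $L^p$-bounded solution on a half-line. Then there is $q>p$ such that every $(E_y)$ has a causal solution whose profile has relatively compact range in $L^q$. For a residual set of $y\in Y$, this profile is almost automorphic in $L^q$.*

**Theorem 3.** *For $0\le p<\infty$, the following are equivalent.*

1. *(E) has an $L^p$-bounded solution on $\mathbb R$ for which $t\mapsto\operatorname{Law}X(t)$ is a.p.*
2. *(E) has a solution that is harmonic in $L^q$ for some $q>p$.*
3. *There is a continuous family of affine subspaces $L(y)$, $y\in Y$, with direction spaces $V(y)$, and there are $q>p$ and $C,\gamma>0$, such that for all $y$ and $t\ge0$,*
$$\varphi^y_{0,t}L(y)=L(y\cdot t)\ \text{ a.s.},\qquad E\|\Phi^y_{0,t}|_{V(y)}\|^q\le Ce^{-\gamma t}.$$

*If $p>1$, they are also equivalent to:*

4. *(E) has an $L^p$-bounded solution on a half-line whose mean is the restriction of an a.p. function.*

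The introduction of [13] asks whether almost periodicity survives additive noise, and gives a sufficient condition. The next result gives the exact condition. Let $U_{s,t}$ be the propagator of $\dot x=A(t)x$ from $s$ to $t$.

**Corollary 4.** *Suppose all $B_i=0$. Then (E) has a solution that is a.p. in distribution if and only if $\dot x=Ax+f$ has an a.p. solution and*
$$\sup_{t\ge0}\sum_i\int_0^t|U_{s,t}g_i(s)|^2\,ds<\infty .$$

### Method and credits

The main step shows that a solution bounded in probability forces uniform exponential contraction on a suitable family of affine subspaces. The proof adapts several existing ideas.

- The measure-valued martingale is Furstenberg's [9].
- Minimal invariant affine subspaces, and the passage from convergence to zero to exponential decay, follow the strategy of [2]. For second moments, a link between bounded solutions and stability was studied in [10].
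- Expectations are replaced by Rado's centrepoints [15].
- Section 5 parallels the deterministic result of [3].

## 2. Preliminaries

In §§2–4 and Proposition 5.1, $Y$ may be any compact metric minimal flow on which the coefficients are continuous. In such a flow every forward and every backward half-orbit is dense.

We use the following standard properties of linear equations with bounded coefficients [12]. For $s\le t$, the map $\varphi^y_{s,t}$ is affine, invertible and $\mathcal F_{s,t}$-measurable. With $\varphi^y_{t,s}=(\varphi^y_{s,t})^{-1}$, we have almost surely
$$\varphi^y_{t,u}\varphi^y_{s,t}=\varphi^y_{s,u},\qquad \varphi^y_{s+r,t+r}=\varphi^{y\cdot r}_{s,t}\circ\theta_r .$$
The coefficients $\Phi^y_{s,t}$ and $b^y_{s,t}$ have moments of all orders, uniformly for bounded $|t-s|$. They depend continuously on $(y,s,t)$ in every $L^q$. The path $\varphi^y_{0,\cdot}$ depends continuously on $y$ in probability, for the topology of locally uniform convergence. For $s\le t$, $E\varphi^y_{s,t}$ is the flow of the drift equation $\dot x=Ax+f$.

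**Entrance laws.** Give the set $\mathcal P$ of probability measures on $\mathbb R^d$ the weak topology. An *entrance law* is a pair $(y,\mu)\in Y\times C(\mathbb R,\mathcal P)$ such that
$$\mu_t=E[\varphi^y_{s,t}\mu_s]\qquad(s\le t),$$
where maps act on measures by push-forward. The marginals of every solution satisfy this identity. Entrance laws form a shift-invariant set, closed for locally uniform convergence. We call one *$L^p$-bounded* if its marginals are tight and, when $p>0$, have bounded $p$-th moments.

Tight marginals are uniformly continuous in $t$, because $\varphi^y_{s,t}\to\mathrm{id}$ in probability uniformly as $t-s\to0$. The Arzelà–Ascoli theorem and Fatou's lemma therefore give two facts.

- The orbit closure of an $L^p$-bounded entrance law is compact and obeys the same bound.
- An $L^p$-bounded solution on a half-line yields an $L^p$-bounded entrance law, as a limit of translates.

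By independence of increments, for every entrance law and every bounded Borel function $h$,
$$(\varphi^y_{-n,t}\mu_{-n})(h),\quad n\ge -t,\quad\text{is an }(\mathcal F_{-n,t})_n\text{-martingale with mean }\mu_t(h). \tag{2.1}$$

**Causal sets.** The formula
$$(y,\xi)\cdot t=\big(y\cdot t,\ \varphi^y_{0,t}(\xi)\circ\theta_{-t}\big)$$
defines a continuous flow on $Y\times L^0(\Omega;\mathbb R^d)$ that is affine on fibres. A *causal set* is a nonempty compact invariant set $Z\subset Y\times L^0(\mathcal F_0)$. Its fibres $Z_y$ are nonempty, since $Y$ is minimal. We call $Z$ *$L^p$-bounded* if $p=0$ or $\sup_{(y,\xi)\in Z}E|\xi|^p<\infty$.

Each $z=(y,\xi)\in Z$ gives a causal solution $X_z(t)=\varphi^y_{0,t}\xi$, whose profile is the second component of $z\cdot t$. We write $\mu^z_t=\operatorname{Law}X_z(t)$.

For a harmonic solution we have $X(t+\cdot)\circ\theta_{-t}=\varphi^{y_0\cdot t}_{0,\cdot}\,\xi(y_0\cdot t)$. The law of the path $X(t+\cdot)$ is thus a continuous function of $y_0\cdot t$. This proves the path-space assertion in §1.

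## 3. Supports and contraction

For $\mu\in\mathcal P$, let $L(\mu)$ be the affine hull of its support, let $V(\mu)$ be the direction space of $L(\mu)$, and put $\dim\mu=\dim L(\mu)$.

**Lemma 3.1.**

(i) *The function $\dim$ is lower semicontinuous, and $L$ is continuous on the set of measures of any fixed dimension.*

(ii) *Let $\mathcal K\subset\mathcal P$ be a compact set of measures of the same dimension. There is $\delta>0$ with the following property. If $\mu\in\mathcal K$, if $\varphi$ is affine with linear part $\Phi$, and if $\varphi\mu$ gives mass greater than $1-\delta$ to a closed ball of radius $r>0$, then $\|\Phi|_{V(\mu)}\|\le r/\delta$.*

*Proof.* (i) Choose an affine basis of $L(\mu)$ in $\operatorname{supp}\mu$. If $\mu_n\to\mu$, its points are limits of points of $\operatorname{supp}\mu_n$. Both claims follow.

(ii) We first show that there is $\delta>0$ such that
$$\mu\{x:|\langle e,x\rangle-c|\le\delta\}\le1-\delta$$
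for all $\mu\in\mathcal K$, all unit vectors $e\in V(\mu)$ and all $c\in\mathbb R$. Otherwise take counterexamples $(\mu_n,e_n,c_n)$ with $\delta=1/n$. Tightness bounds $c_n$. A limit point $(\mu,e,c)$ has $e\in V(\mu)$ by (i), while $\langle e,x\rangle=c$ holds $\mu$-a.e. This is impossible.

Now suppose $\sigma=\|\Phi|_{V(\mu)}\|>0$. There are unit vectors $e\in V(\mu)$ and $e'$ with $\langle e',\Phi v\rangle=\sigma\langle e,v\rangle$ for $v\in V(\mu)$. The preimage in $L(\mu)$ of a ball of radius $r$ lies in a slab $|\langle e,x\rangle-c|\le r/\sigma$. Hence $r/\sigma>\delta$. ∎

For an entrance law, $\varphi^y_{s,t}\mu_s$ is almost surely carried by $L(\mu_t)$. Therefore
$$\varphi^y_{s,t}L(\mu_s)\subset L(\mu_t)\ \text{ a.s.},\qquad \dim\mu_s\le\dim\mu_t\qquad(s\le t). \tag{3.1}$$

**Lemma 3.2.** *Suppose the marginals $\mu_t$ of a causal solution $X$ of $(E_y)$ lie in a compact set of measures of the same dimension. Then $\|\Phi^y_{-n,0}|_{V(\mu_{-n})}\|\to0$ almost surely.*

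*Proof.* Since $X(-n)$ is independent of $\mathcal F_{-n,0}$, the measure $\varphi^y_{-n,0}\mu_{-n}$ is the conditional law of $X(0)$ given $\mathcal F_{-n,0}$. By causality and Lévy's martingale convergence theorem, it converges weakly to $\delta_{X(0)}$ almost surely. Apply Lemma 3.1(ii) with arbitrarily small $r$. ∎

For the rest of this section, $Z$ is either a compact minimal set of entrance laws $z=(y,\mu^z)$ or a minimal causal set. Write $\varphi^z=\varphi^y$ and
$$L(z)=L(\mu^z_0),\qquad V(z)=V(\mu_0^z),\qquad N^z_t=\|\Phi^z_{-t,0}|_{V(z\cdot(-t))}\|,\qquad M^z=\sup_{n\in\mathbb N}N^z_n .$$

**Lemma 3.3.** *The family $L(z)$ has constant dimension and is continuous. It is invariant: $\varphi^z_{s,t}L(z\cdot s)=L(z\cdot t)$ a.s. Moreover, there is $\delta>0$ such that*
$$P(M^z>r/\delta)\le\delta^{-1}\mu^z_0\{|x|>r\}\qquad(z\in Z,\ r>0). \tag{3.2}$$

*Proof.* The set where $\dim L(z)$ is smallest is closed by Lemma 3.1(i) and backward invariant by (3.1). It is therefore all of $Z$. Continuity and invariance follow from the same two statements.

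Apply Lemma 3.1(ii) to $\{\mu_0^z:z\in Z\}$. If $N_n^z>r/\delta$, then $(\varphi^z_{-n,0}\mu^z_{-n})\{|x|>r\}\ge\delta$. Doob's maximal inequality for (2.1) gives (3.2). ∎

**Proposition 3.4.** *Suppose $N^z_n\to0$ in probability for each $z\in Z$. Let $p\ge0$, and if $p>0$ suppose that $\sup_z\int|x|^p\,d\mu^z_0<\infty$. Then there are $q>p$ and $C,\gamma>0$ such that*
$$E(N^z_t)^q\le Ce^{-\gamma t}\qquad(z\in Z,\ t\ge0). \tag{3.3}$$

*Proof.* We may assume $V(z)\ne\{0\}$. For $0\le s\le t$ put $N^z_{s,t}=\|\Phi^z_{-t,-s}|_{V(z\cdot(-t))}\|$. By invariance,
$$N^z_{r,t}\le N^z_{r,s}N^z_{s,t}\qquad(r\le s\le t).$$
The two factors are independent, and $N^z_{s,s+t}=N_t^{z\cdot(-s)}\circ\theta_{-s}$. It therefore suffices to find an integer $T\ge 1$ and $q>p$ with
$$\sup_zE(N^z_T)^q<1. \tag{3.4}$$
Note that $z\mapsto N_n^z$ is continuous in every $L^q$.

*The case $p>0$.* By (3.2), $E(M^z)^p<\infty$. By dominated convergence, the continuous functions $h_n(z)=E(N_n^z)^p$ tend to $0$ pointwise. By compactness there is $n_0$ such that every $z$ has $h_n(z)<1/2$ for some $1\le n\le n_0$. Iterating
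$$h_{n+l}(z)\le h_n(z)\,h_l(z\cdot(-n))$$
gives $\sup_z h_n(z)\le C2^{-n/n_0}$. Fix $T$ with $\sup_z h_T(z)<1/2$. The function $(z,q)\mapsto E(N_T^z)^q$ is continuous for $q>0$, so (3.4) holds for $q$ slightly larger than $p$.

*The case $p=0$.* By (3.2), the family $(M^z)_{z\in Z}$ is tight. Choose $R$ with $P(M^z>R)\le1/12$ for all $z$. The open sets
$$\{z:P(N^z_n<1/(2R))>11/12\},\qquad n\ge1,$$
cover $Z$. Hence those with $n\le n_0$ already cover it, for some $n_0$. Submultiplicativity then gives
$$P(N_j^z\le1/2\text{ for all integers }j\ge n_0)\ge5/6\qquad(z\in Z).$$
Thus, for fixed $z$, each event
$$G_i=\{N^z_{in_0,\,in_0+j}\le1/2\text{ for all integers }j\ge n_0\}$$
has probability at least $5/6$.

By Markov's inequality, more than half of $G_0,\dots,G_{l-1}$ fail with probability at most $1/3$. So, with probability at least $1/2$, the event $G_0$ occurs and at least $l/2$ of these events occur. In that case, cut $[0,ln_0]$ at the points $in_0$ for which $G_i$ occurs. Each piece contributes a factor at most $1/2$, so $N^z_{ln_0}\le2^{-l/2}$. Consequently
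$$E\log^-N^z_{ln_0}\ge \tfrac14\,l\log2 . \tag{3.5}$$

On the other hand, submultiplicativity over unit intervals gives $\|\log^+N_n^z\|_2\le Cn$. For every $R'\ge1$, the Cauchy–Schwarz inequality yields
$$E\log^+N_n^z\le\log R'+Cn\,P(M^z>R')^{1/2}.$$
By tightness, $\sup_zE\log^+N_n^z=o(n)$. Together with (3.5), this gives an integer $T$ with $\sup_zE\log N_T^z\le-1$.

Since $\|(\Phi^z_{-T,0})^{-1}\|^{-1}\le N_T^z\le\|\Phi^z_{-T,0}\|$, the variables $|\log N_T^z|$ have uniformly bounded exponential moments of every order. The inequality $e^u\le1+u+u^2e^{|u|}$ gives
$$E(N_T^z)^q\le1-q+Cq^2\qquad(0<q\le1).$$
So (3.4) holds for small $q>0$. ∎

**Lemma 3.5.** *Let $L(z)$ be any continuous invariant family of affine subspaces over $Z$ (or over $Y$) that satisfies (3.3). There is a continuous map $\xi:Z\to L^q(\mathcal F_0)$ such that $z\mapsto(y,\xi(z))$ commutes with the flows, and*
$$\varphi^z_{-t_n,0}(\eta_n)\to\xi(z)\quad\text{in probability} \tag{3.6}$$
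*whenever $t_n\to\infty$ and $(\eta_n)$ is a tight sequence of random vectors with $\eta_n\in L(z\cdot(-t_n))$. The $\eta_n$ may be defined on an extension of $\Omega$.*

*Proof.* Let $x(z)$ be the point of $L(z)$ nearest to $0$. It is continuous in $z$, hence bounded. Put $\xi_t(z)=\varphi^z_{-t,0}\,x(z\cdot(-t))$. For $0\le t\le t'\le t+1$,
$$\xi_{t'}(z)-\xi_t(z)=\Phi^z_{-t,0}\big[\varphi^z_{-t',-t}\,x(z\cdot(-t'))-x(z\cdot(-t))\big].$$
The bracket lies in $V(z\cdot(-t))$, is independent of $\Phi^z_{-t,0}$, and has uniformly bounded moments. Hence $E|\xi_{t'}(z)-\xi_t(z)|^q\le Ce^{-\gamma t}$. The continuous maps $\xi_t$ therefore converge in $L^q$, uniformly in $z$, to a continuous map $\xi$.

The bound
$$|\varphi^z_{-t_n,0}\eta_n-\xi_{t_n}(z)|\le N^z_{t_n}\,|\eta_n-x(z\cdot(-t_n))|$$
proves (3.6). Finally, $\xi_s(z\cdot t)\circ\theta_t=\varphi^z_{0,t}\,\xi_{s-t}(z)$ for large $s$. Letting $s\to\infty$ shows that the map commutes with the flows. ∎

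**Corollary 3.6.** *Let $Z$ be an $L^p$-bounded minimal causal set.*

(i) *For some $q>p$, (3.3) holds, and the $L^0$ and $L^q$ topologies agree on $Z$.*

(ii) *Let $z,z'\in Z$ lie over the same $y$. If there are $t_n\to-\infty$ and a bounded sequence $x_n\in L(z\cdot t_n)\cap L(z'\cdot t_n)$, then $z=z'$.*

*Proof.* Lemmas 3.2 and 3.3 allow us to apply Proposition 3.4, and then Lemma 3.5. Taking $\eta_n=X_z(-n)$ in (3.6) shows that $\xi(z)$ is the second component of $z$. This proves (i). Taking $\eta_n=x_n$ proves (ii). ∎

## 4. From a tight solution to a causal set

Without moments we cannot condition a weak solution on the noise by taking an expectation. We use the following substitute.

**Lemma 4.1.** *There is a Borel map $c:\mathcal P\to\mathbb R^d$ with these properties:*

- *$c(\varphi\nu)=\varphi(c(\nu))$ for every invertible affine map $\varphi$;*
- *$c(\nu)\in K$ for every closed convex set $K$ with $\nu(K)>d/(d+1)$.*

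*Proof.* Let $D(\nu)$ be the intersection of all compact convex sets of $\nu$-measure greater than $d/(d+1)$. Any $d+1$ of these sets meet, so $D(\nu)\neq\emptyset$ by Helly's theorem. Let $c(\nu)$ be the centroid of $D(\nu)$ with respect to Lebesgue measure on its affine hull. Equivariance is clear. The second property follows by intersecting $K$ with a large ball.

It remains to check measurability. Suppose $\nu_n\to\nu$ and $K$ is compact and convex with $\nu(K)>d/(d+1)$. Every closed $\varepsilon$-neighbourhood of $K$ eventually has $\nu_n$-measure greater than $d/(d+1)$, and so contains $D(\nu_n)$. Thus $D$ is upper semicontinuous, and hence Borel for the Hausdorff metric. The centroid is continuous on the compact convex sets of each fixed dimension, and these classes are Borel. ∎

Call a nonempty class $\mathcal C$ of $L^p$-bounded entrance laws *admissible* if it satisfies two conditions.

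- **(C1)** It contains the orbit closure of each of its members.
- **(C2)** For every $(y,\mu)\in\mathcal C$, there is a causal solution $X$ of $(E_y)$ such that $X(t)\in L(\mu_t)$ a.s. for every $t$, and $(y,\operatorname{Law}X(\cdot))\in\mathcal C$.

**Lemma 4.2.** *Each of the following classes is admissible when it is nonempty:*

(i) *all $L^p$-bounded entrance laws;*

(ii) *those with $\mu_t(L_0(y\cdot t))=1$ for all $t$, where $L_0$ is a given continuous family of affine subspaces over $Y$;*

(iii) *for $p>1$, those with $\int x\,d\mu_t=\bar x(y\cdot t)$ for all $t$, where $\bar x\in C(Y,\mathbb R^d)$ is given.*

*Proof.* Condition (C1) follows from §2. In (ii) we also use continuity of $L_0$, and in (iii) uniform integrability.

For (C2), apply martingale convergence in (2.1) to a countable dense subset of $C_0(\mathbb R^d)$. Almost surely, $\varphi^y_{-n,t}\mu_{-n}$ converges vaguely to an $\mathcal F_t$-measurable random measure $\nu_t$ of mass at most $1$. Since $E\nu_t=\mu_t$, it is almost surely a probability measure, and the convergence is weak. Hence $\nu_t=\varphi^y_{s,t}\nu_s$ and $\nu_t(L(\mu_t))=1$ almost surely.

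Put $X(t)=c(\nu_t)$. Then $X(t)\in L(\mu_t)$ and $X(t)=\varphi^y_{s,t}X(s)$ almost surely. So the continuous version $\varphi^y_{0,t}X(0)$ is a causal solution. Moreover,
$$P(|X(t)|>r)\le P\Big(\nu_t\{|x|>r\}\ge\frac1{d+1}\Big)\le(d+1)\,\mu_t\{|x|>r\}.$$
Thus $X$ is $L^p$-bounded, which settles (i) and (ii).

For (iii), take $X(t)=\int x\,d\nu_t$ instead. It has the same mean as $\mu_t$, and it is $L^p$-bounded by Jensen's inequality. ∎

**Proposition 4.3.** *If $\mathcal C$ is admissible, there is an $L^p$-bounded minimal causal set all of whose entrance laws belong to $\mathcal C$.*

*Proof.* Let
$$k=\min\{\dim\mu_0:(y,\mu)\in\mathcal C\},$$
and choose a member attaining the minimum. By (C1), every marginal of every member has dimension at least $k$. By (3.1), the chosen member has dimension $k$ at all negative times. By lower semicontinuity, all marginals in its $\alpha$-limit set have dimension $k$. Let $Z\subset\mathcal C$ be a minimal subset of that $\alpha$-limit set.

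Fix $z=(y,\mu)\in Z$. Take $X$ from (C2), with marginals $\mu'_t$. We have $L(\mu_t')\subset L(\mu_t)$ and $\dim\mu'_t\ge k$, so $L(\mu'_t)=L(\mu_t)$.

Every measure in the compact closure of $\{\mu'_t:t\in\mathbb R\}$ has dimension at most $k$ by lower semicontinuity. It has dimension at least $k$ by (C1). Lemma 3.2 therefore applies to $X$ and gives $N_n^z\to0$ almost surely.

This holds for every $z\in Z$, so Proposition 3.4 and Lemma 3.5 apply. In (3.6), take $\eta_n$ independent of $W$ with law $\mu^z_{-n}$. This shows that $\xi(z)$ has law $\mu^z_0$. The image of $Z$ under $z\mapsto(y,\xi(z))$ is the required causal set. ∎

## 5. Proof of Theorem 2

The causal solutions of a homogeneous hull equation form a vector space of dimension at most $d$. Indeed, arrange $d+1$ of them as the columns of a random matrix $\mathbf X(t)$. Since the flow is invertible, $\ker\mathbf X(0)=\ker\mathbf X(-n)$ for all $n$. This nonzero subspace is measurable with respect to $\bigcap_n\mathcal F_{-n}$. By Kolmogorov's zero–one law it is deterministic, so the columns are linearly dependent.

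Each fibre of a causal set $Z$ therefore has affine dimension at most $d$. By Carathéodory's theorem, the fibrewise convex hull $\operatorname{co}Z$ consists of the convex combinations of $d+1$ points in a common fibre. Hence $\operatorname{co}Z$ is again a causal set, and it is $L^p$-bounded if $Z$ is.

**Proposition 5.1.** *For every causal set $Z$ there is a minimal causal set $Z^*\subset\operatorname{co}Z$ whose fibres are singletons over a residual subset of $Y$. Any two points $z,z'$ in a common fibre of $Z^*$ satisfy*
$$\liminf_{t\to+\infty}\operatorname{dist}(z\cdot t,z'\cdot t)=\liminf_{t\to-\infty}\operatorname{dist}(z\cdot t,z'\cdot t)=0. \tag{5.1}$$
*For any fixed $T>0$, the times in (5.1) may be restricted to $T\mathbb Z$.*

*Proof.* Fix $y_1\in Y$, and let $K=(\operatorname{co}Z)_{y_1}$. This is a finite-dimensional compact convex set. Let $\pi_t:K\to L^0$ send $\xi$ to the second component of $(y_1,\xi)\cdot t$. These maps are affine, so convergence on an affine basis of $K$ implies uniform convergence on $K$. In particular, every sequence $\pi_{t_n}$ has a uniformly convergent subsequence.

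Let $\mathcal S$ be the set of limits of sequences $\pi_{t_n}$ with $y_1\cdot t_n\to y_1$. Its elements are affine maps $K\to K$. By diagonal arguments and continuity of the flow, $\mathcal S$ is compact and closed under composition.

Put a Euclidean structure on the affine hull of $K$. Choose $S_0\in\mathcal S$ maximizing the continuous function
$$S\mapsto\int_K\operatorname{dist}(x,SK)\,dx .$$
Then no image $SK$ with $S\in\mathcal S$ is a proper subset of $K_0:=S_0K$. For $S\in\mathcal S$ we have $S_0SK_0=S_0SS_0K\subset K_0$, so $S_0SK_0=K_0$. An affine map of $K_0$ onto itself fixes its centroid $\xi_0$. Therefore
$$S_0S\xi_0=\xi_0\qquad(S\in\mathcal S).$$

Let $Z'$ be the orbit closure of $(y_1,\xi_0)$. Then $Z'_{y_1}\subset\mathcal S\xi_0$, so $S_0Z'_{y_1}=\{\xi_0\}$. Choose $t_n$ with $y_1\cdot t_n\to y_1$ and $\pi_{t_n}\to S_0$. The fibres $Z'_{y_1\cdot t_n}=\pi_{t_n}Z'_{y_1}$ shrink to $\xi_0$. By continuity of the flow, $\operatorname{diam}Z'_{y_1\cdot(t_n+s)}\to0$ for every $s$.

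The set $\{y:\operatorname{diam}Z'_y<\varepsilon\}$ is open by compactness. Its closure contains the orbit of $y_1$, so it is dense. By Baire's theorem, $Z'_y$ is a singleton for a residual set of $y$. Let $Z^*$ be a minimal subset of $Z'$.

To obtain (5.1), choose $t_n\to\pm\infty$ such that $y\cdot t_n$ tends to a point with a singleton fibre. The last assertion follows from uniform continuity of the flow on $Z^*\times[0,T]$. ∎

**Proof of Theorem 2.** The class in Lemma 4.2(i) is nonempty by §2. Propositions 4.3 and 5.1 give an $L^p$-bounded minimal causal set $Z^*$. By Corollary 3.6(i), it is compact in $Y\times L^q$ for some $q>p$. This proves the first assertion.

Suppose $z$ is the only point of $Z^*$ over $y$. Every real sequence has a subsequence $t_n$ with $z\cdot t_n\to z'$, say over $y'$. The flow on the hull is isometric, so $y'\cdot(-t_n)\to y$. Hence $z'\cdot(-t_n)\to z$. By continuity of the flow, both limits persist after any fixed time translation. This is Bochner's definition of almost automorphy for $t\mapsto z\cdot t$. ∎

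## 6. Proof of Theorem 1

Let $Z^*$ be as in the proof of Theorem 2. We show that any two points $z,z'$ over the same $y$ coincide. Then the compact set $Z^*\subset Y\times L^q$ is the graph of a continuous map, which is the desired conclusion.

We first record two consequences of the invariance of $L$. Taking expectations, and using invertibility of the drift flow, gives
$$(E\varphi^y_{s,t})\,L(z\cdot s)=L(z\cdot t)\qquad(s\le t). \tag{6.1}$$
Also, the noise is tangent to $L$:
$$B_i(y)x+g_i(y)\in V(z)\qquad(x\in L(z)). \tag{6.2}$$
To prove (6.2), let $X(t)=\varphi^y_{0,t}x$ and $U_t=E\Phi^y_{0,t}$ for $t\ge0$. By (6.1), the process
$$U_t^{-1}\big(X(t)-EX(t)\big)=\sum_i\int_0^tU_s^{-1}\big(B_i(y\cdot s)X(s)+g_i(y\cdot s)\big)\,dW_i(s)$$
takes values in $V(z)$. Project onto $V(z)^\perp$. By Itô's isometry the projected integrands vanish, and continuity at $s=0$ gives (6.2).

**Case (a).** The difference $X_z-X_{z'}$ is an $L^p$-bounded causal solution of the homogeneous equation. By (5.1) and Corollary 3.6(i), $\inf_t\|X_z(t)-X_{z'}(t)\|_p=0$. So the difference vanishes.

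**Case (b).** The mean $E(X_z-X_{z'})$ is a bounded solution of $\dot x=A(y\cdot t)x$. As in case (a), its norm has infimum $0$, so it vanishes. The common mean of $X_z(t)$ and $X_{z'}(t)$ is bounded and lies in $L(z\cdot t)\cap L(z'\cdot t)$. Apply Corollary 3.6(ii).

**Case (c).** Let $T>0$ be a period of $A$, let $Q=E\Phi^y_{0,T}$, and let $k=\dim L$. By (6.1), $V(z\cdot nT)=Q^nV(z)$ for $n\in\mathbb Z$, and likewise for $z'$.

Every point of $Z^*$ is forward recurrent under the time-$T$ map. Indeed, if $Z_0$ is a minimal set of that map, then so is each $Z_0\cdot s$, and $Z^*=\bigcup_{0\le s\le T}Z_0\cdot s$.

Let $S=\Lambda^kQ$ act on $\Lambda^k\mathbb C^d$. Let $H_\rho$ be the span of its eigenvectors with eigenvalues of modulus $\rho$. For any $v\ne0$, the Jordan form gives $\rho>0$ and an integer $j\ge0$ such that
$$S^nv=\rho^nn^j\,(v_n+o(1))\qquad(n\to+\infty),$$
where $v_n\in H_\rho$ is bounded and bounded away from $0$. Thus every forward recurrent projective point lies in some $\mathbb P(H_\rho)$. These sets are disjoint, compact and invariant. On each $H_\rho$, the map $S/\rho$ is unitary for a suitable inner product.

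The Plücker points of $V(z)$ and $V(z')$ are recurrent. By (5.1), their iterates come arbitrarily close at equal times. They must therefore be equal. Let $v\in H_\rho$ represent both, and take $u\in L(z)-L(z')$. Then
$$\operatorname{dist}\big(L(z\cdot nT),L(z'\cdot nT)\big)=\frac{|(\Lambda^{k+1}Q)^n(u\wedge v)|}{|S^nv|}\asymp\big|(\rho^{-1}\Lambda^{k+1}Q)^n(u\wedge v)\big|,$$
with constants independent of $n\in\mathbb Z$.

The left side is bounded by compactness and has infimum $0$ by (5.1). By the Jordan form, a nonzero orbit of an invertible matrix that is bounded in both time directions stays away from $0$. Hence $u\wedge v=0$, that is, $L(z)=L(z')$. By (6.1), $L(z\cdot t)=L(z'\cdot t)$ for all $t$. Apply Corollary 3.6(ii) to the points of these subspaces nearest to $0$.

**Case (d).** Choose constants $c_i$ such that $B=\sum c_iB_i$ is invertible at $y_0\cdot t_0$, and put $g=\sum c_ig_i$. On a neighbourhood $O$ of $y_0\cdot t_0$, the function $x_*=-B^{-1}g$ is defined and bounded.

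Let $\zeta\in Z^*$ lie over a point of $O$, and evaluate the coefficients at that point. By (6.2), $Bx+g\in V(\zeta)$ for all $x\in L(\zeta)$. So $BV(\zeta)\subset V(\zeta)$, and equality holds because $B$ is invertible. Consequently
$$x-x_*=B^{-1}(Bx+g)\in V(\zeta),$$
which means that $x_*\in L(\zeta)$.

Choose $t_n\to-\infty$ with $y\cdot t_n\in O$, and apply Corollary 3.6(ii) with $x_n=x_*(y\cdot t_n)$.

**Case (e).** By (6.2), $L=\mathbb R^d$ over $y_0\cdot t_0$. Since the dimension is constant, $L=\mathbb R^d$ everywhere. Apply Corollary 3.6(ii) with $x_n=0$. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Statement 2 clearly implies 1, and it implies 4 when $p>1$. If 2 holds, the graph of $\xi$ is an $L^p$-bounded minimal causal set, so Lemma 3.3 and Corollary 3.6(i) give 3. Lemma 3.5 shows that 3 implies 2.

It remains to derive 2 from 1 and from 4. In each case we first construct, over a larger almost periodic hull $Y'$, an $L^p$-bounded causal set with singleton fibres.

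*Assume 4.* Let $Y'$ be the joint hull of the coefficients and the a.p. function extending the mean. That function defines $\bar x\in C(Y',\mathbb R^d)$. The class in Lemma 4.2(iii) over $Y'$ is nonempty, by §2 and uniform integrability. Proposition 4.3 gives a minimal causal set in which every point $z$ over $y'$ has mean $\bar x(y')$. Thus $\bar x(y')\in L(z)$, and the fibres are singletons by Corollary 3.6(ii).

*Assume 1.* Let $\mu$ be the a.p. law, and let $Y'$ be the orbit closure of $(y_0,\mu)$. This is an almost periodic hull, and also a compact minimal set of entrance laws. Lemma 3.3 gives a continuous invariant family $L_0$ over $Y'$, with direction spaces $V_0$. It also gives
$$\sup_n\|\Phi^{y'}_{-n,0}|_{V_0(y'\cdot(-n))}\|<\infty\quad\text{a.s.} \tag{7.1}$$

The class in Lemma 4.2(ii) over $Y'$ contains $\mu$. Apply Propositions 4.3 and 5.1. Convex combinations preserve the constraint, so we obtain a minimal causal set whose solutions take values in $L_0$ and which satisfies (5.1). For $z,z'$ in one fibre,
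$$X_z(0)-X_{z'}(0)=\Phi^{y'}_{-n,0}\big(X_z(-n)-X_{z'}(-n)\big).$$
The vector in parentheses lies in $V_0(y'\cdot(-n))$. By (5.1), it tends to $0$ in probability along a subsequence. By (7.1), $z=z'$.

*Descent to $Y$.* In both cases the causal set is the graph of a continuous map on $Y'$. Projecting $Y'$ onto $Y$ gives an $L^p$-bounded causal set $Z$ over $Y$ in which every profile is a.p. in $L^0$. The same is true of $\operatorname{co}Z$, whose profiles are finite convex combinations of these.

Take $Z^*\subset\operatorname{co}Z$ from Proposition 5.1. For $z,z'$ in one fibre, the difference $\Delta$ of their profiles is a.p. By (5.1) and continuity of the flow, there are $t_n$ such that $\Delta(t_n+s)\to0$ for every $s$. By Bochner's criterion, the convergence is uniform in $s$ along a subsequence. Hence $\sup_s\|\Delta(s)\|_0=0$.

So $Z^*$ is a graph over $Y$, and Corollary 3.6(i) gives statement 2. ∎

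**Proof of Corollary 4.** Suppose the two conditions hold, and let $x$ be an a.p. solution of the drift equation. Then
$$x(t)+\sum_i\int_0^tU_{s,t}g_i(s)\,dW_i(s)$$
is an $L^2$-bounded solution on $[0,\infty)$ with a.p. mean. Apply Theorem 3 with $p=2$.

Conversely, an a.p. family of laws is tight, so Theorem 3 with $p=0$ gives a harmonic solution $X$. By (3.6) with deterministic $\eta_n$, each $\xi(y)$ is a limit of Gaussian vectors and is therefore Gaussian. Means and covariances of Gaussian laws are continuous under weak convergence. Hence $EX(t)$ is an a.p. solution of the drift equation, and $\operatorname{Cov}X(t)$ is bounded. By independence of increments, the sum of integrals in the statement is at most $\operatorname{tr}\operatorname{Cov}X(t)$. ∎

## 8. Examples and sharpness

We first construct a scalar equation of the Zhikov–Levitan and Johnson type [11, 17], with an additional estimate that we need. Put
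$$w_n(t)=\exp\Big(-\sum_{k=1}^n\sin^2\frac{\pi t}{3^k}\Big),\qquad w=\lim_n w_n,\qquad a=w'/w .$$
The sequence $w_n$ decreases locally uniformly from $w_0=1$ to $w>0$. The function $a$ is a uniform limit of functions with periods $3^n$, and $\|w_n'-aw_n\|_\infty\le C3^{-n}$. Moreover,
$$|\log w(s+3^n)-\log w(s)|\le\sum_{k>n}\pi3^{n-k}=\pi/2\qquad(s\in\mathbb R).$$
Hence every $\tilde a$ in the hull of $a$ satisfies
$$\Big|\int_0^{\pm3^n}\tilde a\Big|\le\pi/2 . \tag{8.1}$$

Define
$$v=\sum_{j\ge0}(-1)^j\big(w_{j^2}-w_{(j+1)^2}\big),\qquad h=v'-av .$$
Then $|v|\le1$. Applying $d/dt-a$ term by term gives a uniformly convergent series. So $h$ is also a uniform limit of functions with periods $3^n$.

**Claim.** *The equation $\dot x=ax+h$ has the bounded solution $v$, but no a.p. solution.*

*Proof.* Let $t_j=3^{j^2}(3^{2j+1}-1)/2$. This is a multiple of $3^{j^2}$, so $w_{j^2}(t_j)=1$. For the same reason, the translates of $a$ and $h$ by $t_j$ converge uniformly to $a$ and $h$.

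For $j^2<k\le(j+1)^2$, the fractional part of $t_j/3^k$ lies in $[1/3,1/2]$. So $w_{(j+1)^2}(t_j)\le e^{-3(2j+1)/4}$. It follows that
$$w(t_j)\to0,\qquad v(t_j)=(-1)^j+o(1).$$

Since $a$ is bounded, $w(t_j+\cdot)\to0$ pointwise. As $w\ne0$, Bochner's criterion shows that $w$ is not a.p. Thus $\dot x=ax+h$ has at most one a.p. solution.

Suppose $x$ is such a solution. Every uniform limit point of $x(t_j+\cdot)$ is an a.p. solution of the same equation, so $x(t_j)\to x(0)$. But $x=v+cw$ for a constant $c$, and so $x(t_j)=(-1)^j+o(1)$. This is a contradiction. ∎

**Example 8.1 (Theorem 1(b) fails for every $p<1$).** Consider
$$dX_1=X_2\,dt+X_1\,dW,\qquad dX_2=(a(t)X_2+h(t))\,dt .$$
The homogeneous drift equations in the hull are $\dot x_1=x_2$, $\dot x_2=\tilde ax_2$. By (8.1) and boundedness of $\tilde a$, we have $\int_0^\infty\exp(\int_0^t\tilde a)\,dt=\infty$. Their bounded solutions are therefore the constants $(c,0)$, so the classical Favard condition holds.

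One solution on $[0,\infty)$ is
$$X_2=v,\qquad X_1(t)=\int_0^te^{W(t)-W(s)-(t-s)/2}\,v(s)\,ds .$$
For $0<p<1$, the part of the integral with $n\le t-s\le n+1$ has $p$-th moment at most $Ce^{-np(1-p)/2}$. Since $|\cdot|^p$ is subadditive, this solution is $L^p$-bounded for every $p<1$.

Suppose some solution were a.p. in distribution. Theorem 3 would give a harmonic solution. Its second component is measurable with respect to $\bigcap_t\mathcal F_t$, hence deterministic. It would be an a.p. solution of $\dot x=ax+h$, contradicting the Claim.

This example also shows that "almost automorphic" cannot be replaced by "almost periodic" in Theorem 2. Indeed, by Theorem 3, an a.p. solution of one hull equation would give one for every hull equation.

**Example 8.2 (condition (a) is strictly weaker than the Liu–Wang condition).** On $\mathbb C=\mathbb R^2$, consider the homogeneous equation
$$dX=(a(t)-\tfrac12)X\,dt+\mathrm iX\,dW .$$
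Let $\Theta$ be uniform on $[0,2\pi]$ and independent of $W$. Then $X(t)=w(t)e^{\mathrm i(W(t)+\Theta)}$ is a weak solution on $\mathbb R$, since each $X(t)$ is independent of $W$. Its norm $\|X(t)\|_2=w(t)$ is bounded and has infimum $0$. So the Liu–Wang condition fails.

Now let $X$ be an $L^2$-bounded causal solution of a hull equation. Its mean is a bounded solution of $\dot x=(\tilde a-\frac12)x$, so it vanishes by (8.1). Hence
$$X(t)=\lim_{n\to\infty}E[X(t)\mid\mathcal F_{-n,t}]=\lim_{n\to\infty}\Phi_{-n,t}\,EX(-n)=0 .$$
Thus condition (a) holds with $p=2$. Conditions (b) and (d) hold as well.

**Example 8.3 (moments may be absent).** Consider $dX=f(t)\,dt+X\,dW$ on $\mathbb R$, with $f\ge1$ almost periodic. No solution is $L^1$-bounded on a half-line, because $\frac{d}{dt}EX=f$. The estimate in Example 8.1 gives a solution bounded in probability on $[0,\infty)$. Theorem 1(c) or (d) then gives a harmonic solution.
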